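# LIMIT LAWS FOR DIFFUSIVE TRANSPORT IN A ONE DIMENSIONAL RANDOM FORCE WITH SUMMABLE CORRELATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study a Brownian particle in a biased quenched random force, without any Markov or renewal assumption. The forces treated include Gaussian forces with an integrable correlation function and moving averages of finite-level Markov forces, however slowly their correlations decay. We obtain the exact asymptotics of the flux distribution near zero, and the limit law of the passage times for every value $\nu\ne2$ of the anomalous exponent. The limit laws are those of the uncorrelated case, but the scales contain a slowly varying factor, which we determine. For positively correlated Gaussian forces and for smoothed two-level forces, the scaling $x\sim t^\nu$ survives if and only if the correlation function has a finite first moment. For the two-level Poisson force we give the amplitude in closed form.

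&nbsp;

A biased particle in a one dimensional random medium is slowed down by rare deep traps. For uncorrelated media this leads to the stable laws of Kesten, Kozlov and Spitzer [1] [2]. Their parameters are now known, as is their description by a Poisson process of traps [3] [4]. Monthus [5] solved a correlated example, the two-level Poisson force. She computed the law of the exponential functional of the potential, and inferred from its tail that the white noise scaling laws persist. Mayer-Wolf, Roitershtein and Zeitouni [6] proved such laws, with an unspecified scale constant, for random walks in an environment driven by a Markov chain that is finite or has a kernel bounded above and below. Their proof uses regeneration times. Beyond the Markov case, power tails are known for certain chains of infinite order [7]. For Gaussian forces one knows the velocity [8] and, under regularity assumptions, the tail of the maximum of the potential [9].

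In this article we prove limit laws under a summability condition on the correlations, with no rate of decay. To our knowledge they are new for the non-Markovian Gaussian forces and moving averages described below. With the diffusion constant and the temperature set to one, the density of the position $X_t$, started at $0$, obeys
$$\partial_tP=\partial_x\big(\partial_xP-F(x)P\big),\qquad F=-U'.\tag{1}$$
Equivalently, $X$ has generator $e^{U}\partial_xe^{-U}\partial_x$. The symbols $\mathbb P,\mathbb E$ refer to both disorder and thermal noise.

We first specify the disorder. The potential $U$ is continuous, with $U(0)=0$, and has stationary increments with all exponential moments. A *field* is a compactly supported step function $f$. We set
$$U(f)=\int f\,dU,\qquad \Lambda(f)=\log\mathbb Ee^{U(f)},\qquad d\mathbb P_f=e^{U(f)-\Lambda(f)}d\mathbb P .\tag{2}$$
An interval $I=[x,y]$ is identified with its indicator, so that $U(I)=U(y)-U(x)$, and $dI$ means $dx\,dy$. A continuous functional $\Phi$ of the path has *sensitivity* $\alpha$, a nonnegative field, if $|\Phi(U+w)-\Phi(U)|\le\int\alpha|w'|$ for all absolutely continuous $w$. We make three assumptions.

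(A) For every $K$ there is a finite symmetric measure $\rho$ such that, for $|f|\le K$ and bounded functionals with sensitivities $\alpha,\alpha'$,
$$|\mathrm{Cov}_f(\Phi,\Phi')|\le\rho(\alpha,\alpha')\equiv\iint|\alpha(x)\,\alpha'(x+z)|\,\rho(dz)\,dx .\tag{3}$$

(B) For every $K$ there are $c,\ell_0>0$ such that, if $|f|\le K$, $|\varphi|\le|\xi|\le K$, and the field $\varphi$ equals $\xi$ on an interval of length $\ell\ge\ell_0$, then
$$|\mathbb E_fe^{iU(\varphi)}|\le e^{-c\xi^2\ell}.\tag{4}$$

(C) The mean force $F_0=-\mathbb EU(1)$ is positive, and the function
$$\psi(q)=\lim_{\ell\to\infty}\ell^{-1}\log\mathbb Ee^{qU(\ell)}\tag{5}$$
has a zero $\nu>0$. We shall see that $\psi$ exists and that $m\equiv\psi'(\nu)>0$.

Condition (A) is a form of quasi-association [10], and (B) excludes lattice effects. We verify both below for two families:

- *Gaussian forces* whose covariance is a finite signed measure $G$ of total mass $\sigma>0$. White noise is the case $G=\sigma\delta_0$.
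- *Moving averages* $F=g*F^0$. Here $F^0$ is a nonconstant function of a stationary irreducible Markov chain, indexed by $x\in\mathbb R$, with finitely many states, and $g$ is any finite signed measure of total mass one. The model of [5] has two states and $g=\delta_0$.

Transport is governed by the exponential functional
$$\tau_\infty=\int_0^\infty e^{U(x)}dx .\tag{6}$$
The velocity is $V=1/\mathbb E\tau_\infty$, and a concentration $P_0$ at the origin drives the flux $J_\infty=P_0/\tau_\infty$ through a semi-infinite sample [2] [5]. For white noise and for the two-level force, the tail of $\tau_\infty$ is a pure power. In general this power must be replaced by the first of the two functions
$$N(h)=\int_0^\infty\mathbb P(U(\ell)>h)\,d\ell,\qquad Z(\ell)=\mathbb Ee^{\nu U(\ell)} .\tag{7}$$
We shall extend $\mathbb P_f$ to half-line fields. Let $A$ have the law of $\int_{\mathbb R}e^{-U}$ for $f=\nu1_{[0,\infty)}$. Let $B$ be independent of $A$, with the law of $\int_{\mathbb R}e^{U}$ for $f=\nu1_{(-\infty,0]}$. These variables describe the bottom and the top of a high barrier. Put
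$$c_-=\mathbb EA^{\nu-1},\qquad c_+=\mathbb EB^{\nu-1},\qquad c_*=c_-c_+ .\tag{8}$$

Our main result consists of statements (9)–(13), which hold under (A), (B) and (C). As $h\to\infty$, for fixed $u$ and for some length $\ell_h\sim h/m$,
$$\frac{N(h+u)}{N(h)}\to e^{-\nu u},\qquad N(h)\sim\frac{Z(\ell_h)}{\nu m}\,e^{-\nu h}.\tag{9}$$
The constants (8) are finite and positive, and
$$\mathbb P(\tau_\infty>t)\sim c_+N(\log t)\qquad(t\to\infty).\tag{10}$$
Let $T_L$ be the first passage time at $L$, and choose $a_L$ so that $c_*LN(\log a_L)\to1$. Then, in law,
$$\begin{aligned}
T_L/a_L&\to S_\nu &&\text{if } 0<\nu<1,\\
\frac1{a_L}\Big(T_L-L\int_0^\infty\mathbb E\big[e^{U(\ell)};U(\ell)\le\log a_L\big]d\ell\Big)&\to S_1-\mathbb E\log(AB)&&\text{if }\nu=1,\\
(T_L-L/V)/a_L&\to S_\nu&&\text{if }1<\nu<2,\\
(T_L-L/V)/\sqrt L&\to\text{a centred Gaussian}&&\text{if }\nu>2 .
\end{aligned}\tag{11}$$
The Gaussian is nondegenerate, and the stable variables are defined, for $\lambda>0$, by
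$$\log\mathbb Ee^{-\lambda S_\nu}=-\frac{\pi\nu}{\sin\pi\nu}\lambda^\nu\quad(\nu\neq1),\qquad\log\mathbb Ee^{-\lambda S_1}=\lambda\log\lambda .\tag{12}$$
For the position one has, in law,
$$c_*N(\log t)\,X_t\to S_\nu^{-\nu}\quad(0<\nu<1),\qquad\frac{X_t-Vt}{a_t}\to-V^{1+1/\nu}S_\nu\quad(1<\nu<2),\tag{13}$$
and Gaussian fluctuations of order $\sqrt t$ if $\nu>2$.

We start by checking (A) and (B) for a Gaussian force. The change of measure (2) only shifts the mean. For Lipschitz functions of a Gaussian vector with covariance $C_{ij}$, Gaussian interpolation gives the standard bound [10]
$$|\mathrm{Cov}(\Phi,\Phi')|\le\sum_{i,j}|C_{ij}|\,\|\partial_i\Phi\|_\infty\|\partial_j\Phi'\|_\infty .$$
Applied to piecewise linear approximations of $U$, it yields (A) with $\rho=|G|$. If $\varphi=\xi$ on $I$ and $|\varphi|\le|\xi|$, then $\mathrm{Cov}(U(\varphi),U(I))=\xi|I|(\sigma+o(1))$ as $|I|\to\infty$. The Cauchy–Schwarz inequality gives $\mathrm{Var}\,U(\varphi)\ge c\xi^2|I|$, and (B) follows.

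For a moving average, $U(f)=-\int\tilde fF^0$, where $\tilde f(x)=\int f(x+z)g(dz)$ is bounded and integrable. Under $\mathbb P_f$ the chain is therefore an inhomogeneous Markov chain, whose transition probabilities over a unit length are bounded below. Two copies that agree up to an integer $k$, and are arbitrary on $[k,k+1]$, can be coupled so that they differ at $x>k$ with probability at most $Ce^{-c(x-k)}$. Reveal the chain from left to right. The martingale increment of $\Phi$ on $[k,k+1]$ is then at most
$$C\int_k^\infty dx\,e^{-c(x-k)}\int\alpha(x+z)\,|g|(dz).$$
Summing products of increments gives (A), with $\rho$ the convolution of $|g|$, its reflection, and $Ce^{-c|z|}dz$.

To obtain (B), condition on the states at the integers. The pieces of path on the unit intervals become independent, and the law of each is at least $c$ times the untilted one. Under the untilted law, the integral of $F^0$ over a piece has an absolutely continuous component. Hence, for some $\varepsilon>0$, two independent copies of it differ by an amount in $[\varepsilon,1/K]$ with probability at least $\varepsilon$. Inside the interval where $\varphi=\xi$, and beyond a fixed distance from its ends, $|\tilde\varphi-\xi|\le\varepsilon|\xi|/(4\max|F^0|)$. On the above event, the contributions $\Theta,\Theta'$ of the two copies to $U(\varphi)$ thus satisfy $\varepsilon|\xi|/2\le|\Theta-\Theta'|\le3/2$. It follows that $|\mathbb Ee^{i\Theta}|^2=\mathbb E\cos(\Theta-\Theta')\le1-c\xi^2$. Multiplying over the pieces gives (B).

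We now draw the general consequences of (A). All fields below are uniformly bounded, and constants may depend on the bound. When $\rho$, or the function $\eta$ defined from it, enters a definition, it refers to $K=\nu+2$. By truncation, (3) applies to $U(\varphi)$, which has sensitivity $|\varphi|$. Derivatives with respect to the field are covariances, so
$$\begin{gathered}|\mathbb E_{f+\varphi}\Phi-\mathbb E_f\Phi|\le\rho(\varphi,\alpha),\\ |\Lambda(f+\varphi+\varphi')-\Lambda(f+\varphi)-\Lambda(f+\varphi')+\Lambda(f)|\le\rho(\varphi,\varphi').\end{gathered}\tag{14}$$
In particular $\mathbb E_fU(\varphi)$ and $\Lambda(f+\varphi)-\Lambda(f)$ are $O(\|\varphi\|_1)$. An interval of length $\ell$ interacts with its complement through
$$\rho(I,I^c)=\int\min(|z|,\ell)\,\rho(dz)\equiv\eta(\ell)=o(\ell).\tag{15}$$
Cutting a long interval into equal pieces shows that the limit (5) exists and that $\Lambda(qI)=|I|\psi(q)+O(\eta(|I|))$. If $f=q$ on $I$, it follows that
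$$\Lambda(f+sI)-\Lambda(f)=|I|\big(\psi(q+s)-\psi(q)\big)+O(\eta(|I|)).\tag{16}$$

Suppose that fields $f_n$ converge boundedly and almost everywhere to a function $f$. Then $\rho(\varphi,f_n-f_k)\to0$, so $\Lambda(f_n+\varphi)-\Lambda(f_n)$ has a limit depending only on $f$ and $\varphi$. The finite dimensional laws under $\mathbb P_{f_n}$ therefore converge, with all their moments. This defines $\mathbb P_f$. Under it $e^{\pm U}$ is continuous in mean square, and we take a measurable version.

For a constant $q$, the law $\mathbb P_q$ has stationary increments. By (14), $\mathbb E_qU(1)$ is continuous in $q$, and $\mathbb E_{qI}U(I)=|I|\,\mathbb E_qU(1)+O(\eta(|I|))$. Hence $\psi'(q)=\mathbb E_qU(1)$. Convexity and (C) now give $\psi<0$ on $(0,\nu)$ and $m>0$.

The next tool is a local limit theorem. Call $f$ *flat* on $I$ if $|I|\to\infty$ and $f\to\nu$ uniformly on $I$, outside a bounded neighbourhood of its ends. Cut $I$ into unit intervals. Their covariances have the summable bound (3), and far from the ends they converge to their values under $\mathbb P_\nu$. Thus $\mathrm{Var}_fU(I)/|I|$ tends to a constant $\chi$ independent of $f$, and $\chi>0$ by (B).

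Let $f$ be flat on disjoint intervals $I_1,\dots,I_k$ whose lengths are equivalent to $\ell$. Suppose that $(h-\mathbb E_fU(I_i))/\sqrt\ell\to z_i$, and let the numbers $q_i$ have positive limits. We claim that
$$\mathbb E_f\prod_ie^{-q_i(U(I_i)-h)}1_{U(I_i)>h}\ \sim\ \prod_i\frac{e^{-z_i^2/2\chi}}{q_i\sqrt{2\pi\chi\ell}},\tag{17}$$
and that the left side is at most $C\ell^{-k/2}$ for every bounded field and every $h$.

Indeed, apply Taylor's formula to $\Lambda$ in the direction $\sum\lambda_iI_i/\sqrt\ell$. The intermediate field is still flat, and the cross covariances are $O(\eta(\ell))$. The centred variables $U(I_i)/\sqrt\ell$ therefore tend to independent Gaussians of variance $\chi$. By (B), the characteristic function of $(U(I_i))_i$ is at most $\exp(-c\ell\max\xi_i^2)$ on any compact set. Fourier inversion and dominated convergence then give the local limit theorem for test functions with compactly supported Fourier transform, and hence for boxes by the usual approximation [11]. Taking such a test function above the indicator of a unit cube shows that every unit cube has probability at most $C\ell^{-k/2}$, for any bounded field. Both claims follow by summing over cubes.

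We can now describe the potential conditioned to form high barriers. The Chernoff bound at $q=\nu\pm s$, with $s$ small, shows that for every $\delta>0$ there is $c>0$ with
$$\mathbb P(U(\ell)>h)\le Ce^{-\nu h-c(h+\ell)}\qquad\text{if }|m\ell-h|\ge\delta h .\tag{18}$$
Call intervals $I_1,\dots,I_k$ *separated* if, as $h\to\infty$, their lengths are equivalent to $h/m$, their mutual distances diverge, and $\rho(I_i,I_j)\to0$ for $i\ne j$. Let $H$ be the event that $U(I_i)>h$ for all $i$.

Following Bahadur and Rao [11], choose $q_i$ so that $\mathbb E_{q_iI_i}U(I_i)=h$. This is possible, with $q_i\to\nu$, because the mean is $h+o(h)$ at $q=\nu$ and its derivative in $q$ is at least $ch$ by (B). For $f=\sum q_iI_i$, (14) gives $\Lambda(f)=\sum\Lambda(q_iI_i)+o(1)$ and $\mathbb E_fU(I_i)=h+o(1)$. For $s_i\ge0$ we have the identity
$$\mathbb E\Big[e^{U(\varphi)-\sum s_i(U(I_i)-h)};H\Big]=e^{\Lambda(f+\varphi)-h\sum q_i}\;\mathbb E_{f+\varphi}\Big[e^{-\sum(q_i+s_i)(U(I_i)-h)};H\Big].\tag{19}$$
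Together with (17) it yields
$$\mathbb P(H)\sim\prod_i\mathbb P(U(I_i)>h)=e^{-k\nu h+o(h)},\qquad\mathbb E[e^{U(\varphi)}\mid H]\le Ce^{\Lambda(f+\varphi)-\Lambda(f)}.\tag{20}$$

Now let $\varphi$ be a sum of fixed fields attached to the $2k$ endpoints. Then $f+\varphi$ is flat and the means move by $O(1)$. So (19), divided by $\mathbb P(H)$, is equivalent to $e^{\Lambda(f+\varphi)-\Lambda(f)}\prod\nu/(\nu+s_i)$. By (14) the first factor asymptotically splits over the endpoints. Given $H$, the overshoots $U(I_i)-h$ and the potentials seen from the endpoints thus become independent. The overshoots become exponential of rate $\nu$, and the potentials converge to the two laws defining $A$ and $B$. Integrals of $e^{\pm U}$ over bounded windows converge jointly with them: their two-point functions converge boundedly, so Riemann sums approximate them in mean square.

Call a length *typical* if $|m\ell-h|\le\delta_hh$. We let $\delta_h\to0$ so slowly that the contributions which (18) makes negligible for each fixed $\delta$ remain negligible. The limits above hold along arbitrary sequences, hence uniformly over typical lengths. The law of the overshoot now gives the first part of (9).

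For the second part, write $\mathbb P(U(\ell)>h)=Z(\ell)e^{-\nu h}p(\ell)$, where $p(\ell)$ is the left side of (17) for $I=[0,\ell]$, $f=\nu I$ and $q=\nu$. By (14), the continuous function $\bar U(\ell)=\mathbb E_{\nu I}U(I)$ satisfies $\bar U(\ell+u)-\bar U(\ell)=mu+O(\eta(u))$. Choose $\ell^*$ with $\bar U(\ell^*)=h$. At $\ell=\ell^*+z\sqrt{\ell^*}$, (17) gives
$$\sqrt{\ell^*}\,p(\ell)\to e^{-m^2z^2/2\chi}\big/\nu\sqrt{2\pi\chi}.$$
An additional tilt by $\pm I/\sqrt\ell$ gives the domination $p(\ell)\le C\ell^{-1/2}e^{-|\bar U(\ell)-h|/\sqrt\ell}$. The integral of $p$ over typical lengths therefore tends to $1/\nu m$. The mean value theorem completes the proof of (9).

We next compute the distribution of trapping times. Consider a box $D=[-r,b]$, where $r\to\infty$, $r+h=o(b)$ and $b\le h^3$. Its *core* is $[r,b-2r]$. Define
$$W=\int_{I\subset D}e^{U(I)}dI,\qquad W^*=\max_{0\le w\le b}\int_{-r}^we^{-U}\int_w^be^{U}\le W,\qquad R_I=We^{-U(I)}.\tag{21}$$
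Let $I\subset D$ belong to a separated family whose other members do not meet $D$, and fix $0<p<\nu$. For $I'\subset D$, adding $p(I'-I)$ to $f$ changes the field from $\nu+o(1)$ to $\nu-p+o(1)$ on $I\setminus I'$, and from $0$ to $p$ on $I'\setminus I$. Since $\psi(\nu-p)$ and $\psi(p)$ are negative, (16) and (20) give
$$\mathbb E\big[e^{p(U(I')-U(I))}\mid H\big]\le Ce^{-c|I\triangle I'|}.\tag{22}$$

The same bound holds for the $p$-th moment of the integral of $e^{U(I'')-U(I)}$ over a unit square of intervals $I''$ containing $I'$. To see this, factor out the value at $I'$, then use $y^p\le1+y^{p+1}$ and Jensen's inequality. This only adds a bounded field of bounded $L^1$ norm. We sum over squares, by subadditivity if $p\le1$ and by Minkowski's inequality otherwise. Squares of intervals disjoint from $I$ are $O(h^6)$ in number, and for each the bound is $O(e^{-ch})$. For the others, $|I\triangle I'|$ is the sum of the displacements of the two endpoints. Hence the part of $R_I$ with $|I\triangle I'|\ge M$ has $p$-th moment at most $Ce^{-cM}+o(1)$. Jensen's inequality on a single square near $I$ controls the negative moments. Altogether, for each fixed $j>0$,
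$$\mathbb E[R_I^{\,p}\mid H]\le C,\qquad\mathbb E[R_I^{-j}\mid H]\le C,\qquad\mathbb ER_I^{-j}\le C .\tag{23}$$

If $I$ lies in the core, the intervals $I'$ whose endpoints are within $M$ of those of $I$ contribute to $R_I$ a product of two window integrals. This product is at most $W^*e^{-U(I)}$. Let $M\to\infty$. Given $H$, we find that $R_I\to R\equiv AB$ in law and $W^*/W\to1$ in probability. The limit is independent of the overshoot, and of the corresponding limits in other boxes.

Let $\zeta\ge0$ be bounded, piecewise continuous and zero near the origin. We show that
$$\frac{\mathbb E\,\zeta(We^{-h})}{bN(h)}\to c_*\int\zeta\,d\mu,\qquad\mu(dy)=\nu y^{-1-\nu}dy .\tag{24}$$
Using a device of Siegmund and Yakir [12], we insert $1=\int_{I\subset D}R_I^{-1}dI$ in the expectation. Consider first the typical $I$ in the core with $U(I)>h-M$. By (9) and (23), their contribution to the left side tends to
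$$\int_{-M}^\infty\nu e^{-\nu u}\,\mathbb E\big[\zeta(e^uR)/R\big]\,du .$$
As $M\to\infty$ this increases to $\mathbb ER^{\nu-1}\int\zeta\,d\mu$, and $\mathbb ER^{\nu-1}=c_*$ is finite and positive by (23). The remaining intervals are of four kinds.

1. Those with $U(I)\le h-\sqrt h$ carry a fraction $O(b^2e^{-\sqrt h})$ of the inserted unit mass whenever $\zeta\neq0$.
2. Atypical ones with $U(I)>h-\sqrt h$ are negligible by (18) and Hölder's inequality, with $j$ large in (23).
3. Typical ones with $h-j<U(I)\le h-j+1$, where $M<j\le\sqrt h+1$, contribute only if $R_I\ge ce^j$. By (23) at level $h-j$, they give at most $Ce^{-(1+p)j}N(h-j)/N(h)$. By (9) the last ratio is at most $Ce^{(\nu+1/4)j}$. For $p>\nu-\frac12$ the sum over $j$ is $O(e^{-M/4})$.
4. Typical ones with $U(I)>h-M$ that leave the core occupy a vanishing fraction of the positions, and (23) applies to them.

This proves (24). With the extra factor $1_{W^*<(1-\delta)W}$ in the expectation, the same argument gives the limit zero.

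It also proves (10). We use the intervals $I=[0,\ell]$ and the ratio $R_I=\tau_\infty e^{-U(\ell)}$, which obeys (23) and converges to $B$. Lengths above $h^3$ are discarded by summing over unit intervals as before, which gives $\mathbb E(\int_{h^3}^\infty e^U)^p\le Ce^{-ch^3}$.

We now show that the deep traps of a long sample form a Poisson process. Put $a=a_L$ and $h=\log a\sim\nu^{-1}\log L$. By (15) we can choose $b$ and $r$ with
$$h=o(b),\qquad b\le h^2,\qquad\eta(2b)=o(h),\qquad n=L/b\in\mathbb N,\qquad r=\sqrt{bh}.\tag{25}$$
Let $W_1,\dots,W_n$ belong to the boxes $D_j=D+(j-1)b$. Take $\zeta\le1$ as in (24), and put $\zeta_j=\zeta(W_j/a)$. Define
$$\zeta_j^M=\zeta_j\int1_{U(I)>h-M}\min(R_I^{-1},M)\,dI\le\zeta_j,$$
where $I$ runs over the typical intervals in the core of $D_j$. The proof of (24) shows that $n\mathbb E\zeta_1^M$ has a limit $\lambda_M$, and that $\lambda_M$ increases to $\int\zeta\,d\mu=\lim n\mathbb E\zeta_1$.

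The sum of $\mathbb E\,\zeta^M_{j_1}\cdots\zeta^M_{j_k}$ over distinct indices is an integral over $k$ intervals, at mutual distances at least $r$. The integral of $\rho(I,I')$ over the translates of $I'$ equals $\rho(\mathbb R)|I||I'|$. So the configurations in which some pair has $\rho(I_i,I_j)>1/h$ fill a volume $L^{k-1+o(1)}$. For each of them, the Chernoff bound and (16) show that all $k$ barriers occur with probability at most $L^{-k+o(1)}$. These configurations are therefore negligible. All the others are separated, so their contributions factorize by (20) and the conditional independence found above. The sum thus tends to $\lambda_M^k$.

The Bonferroni inequalities give $\mathbb E\prod(1-\zeta_j^M)\to e^{-\lambda_M}$. Letting $M\to\infty$, we obtain $\mathbb E\prod(1-\zeta_j)\to e^{-\int\zeta d\mu}$. Hence the points $W_j/a$ converge to a Poisson process $\{y_i\}$ of intensity $\mu$.

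We turn to the motion of the particle. In a given sample, the probability of ever reaching $-r$ from $0$ is at most
$$\tau_\infty\Big/\int_{-r}^{1-r}e^U\le\int_{-r}^{1-r}dx\int_0^\infty dy\;e^{U(y)-U(x)} .$$
For $p<\min(1,\nu)$, summation over squares bounds the $p$-th moment of the right side by $Ce^{-cr}=o(1/L)$. With probability tending to one, we may therefore write $T_L=\sum_{j\le n}\theta_j$. Here $\theta_j$ is the time needed to go from $(j-1)b$ to $jb$, with reflection at the left end of $D_j$. Given $U$, these times are independent.

The Green function in $D$ is $\mathcal G(x,z)=e^{-U(z)}\int_{\max(x,z)}^be^U$. Kac's formula [13] gives the thermal moments
$$\overline{\theta^k}=k!\int_{D^k}\mathcal G(0,z_1)\cdots\mathcal G(z_{k-1},z_k)\,dz .$$
The thermal mean $Y=\overline\theta$ is the part of $W$ coming from intervals with right end in $[0,b]$. Each integration is bounded by $W$. Restricting all the $z_i$ to $[-r,w]$ gives a lower bound. Hence
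$$k!\,(W^*)^k\le\overline{\theta^k}\le k!\,W^k .\tag{26}$$
In the boxes with $W_j>\varepsilon a$ we know that $W_j^*/W_j\to1$. So there $Y_j/W_j\to1$, and the ratios $\theta_j/W_j$ become independent exponential variables $e_i$ of mean one, independent of $\{y_i\}$.

It remains to control the shallow traps. For fixed $\delta>0$, (24) applies at all levels between $\delta h$ and $h/\delta$. With (9) and Potter's bounds [14], it gives $n\mathbb P(W>ya)\le C\max(y^{-\nu-\delta},y^{-\nu+\delta})$ for $a^\delta\le ya\le a^{1/\delta}$. Taking $\delta$ small, we deduce
$$\begin{aligned}&\lim_{\varepsilon\to0}\limsup_{L\to\infty}\,n\,\mathbb E[(W/a)^k;W\le2\varepsilon a]=0&&\text{if }k>\nu,\\&\lim_{M\to\infty}\limsup_{L\to\infty}\,n\,\mathbb E[W/a;W>Ma]=0&&\text{if }\nu>1.\end{aligned}\tag{27}$$
In the first line, values below $a^\delta$ contribute at most $na^{-k(1-\delta)}\to0$. In the second, values above $a^{1/\delta}$ are removed by the bound $\mathbb EW^p\le Cb^{2p}$, valid for $1<p<\nu$.

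Let $\gamma$ equal $1$ on $[0,\varepsilon]$, vanish beyond $2\varepsilon$, and be linear in between. Put $\Sigma=a^{-1}\sum\theta_j\gamma(W_j/a)$. We have shown that $T_L/a-\Sigma$ converges in law to $\sum y_ie_i(1-\gamma(y_i))$. If $\nu<1$, (27) with $k=1$ makes $\mathbb E\Sigma$ negligible as $\varepsilon\to0$. The limit of $T_L/a$ is then $\sum y_ie_i$, whose log-Laplace transform is $-\int\frac{\lambda y}{1+\lambda y}\mu(dy)$. This is the first line of (11).

If $1\le\nu<2$ we need the variance of $\Sigma$. For functionals with values in $[0,1]$ and sensitivities $\alpha,\alpha'$,
$$\big|\mathrm{Cov}\big(e^{U(I)}\Phi,e^{U(I')}\Phi'\big)\big|\le\rho(\alpha+I,\alpha'+I')\,\max\big(e^{\Lambda(I+I')},e^{\Lambda(I)+\Lambda(I')}\big).\tag{28}$$
Indeed, the covariance equals
$$e^{\Lambda(I+I')}\,\mathbb E_{I+I'}\Phi\Phi'-e^{\Lambda(I)+\Lambda(I')}\,\mathbb E_I\Phi\;\mathbb E_{I'}\Phi' .$$
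By (3) and (14), the two expectation factors differ by at most $\rho(\alpha,\alpha')+\rho(\alpha,I')+\rho(I,\alpha')$, and the two exponents by at most $\rho(I,I')$.

Since $\log W_j$ has sensitivity $D_j$, the functional $\gamma(W_j/a)$ has sensitivity $2D_j$. For intervals in non-adjacent boxes, the maximum in (28) is at most $e^{C\eta(2b)}=L^{o(1)}$, because $\psi(1)\le0$. The covariances of the variables $Y_j\gamma(W_j/a)$ over non-adjacent boxes therefore sum to at most $L^{1+o(1)}=o(a^2)$. The diagonal terms, the adjacent terms and, by (26), the thermal variances sum to at most $Cn\mathbb E[W^2;W\le2\varepsilon a]$. By (27), $\mathrm{Var}\,\Sigma$ is negligible as $\varepsilon\to0$.

Set $d_L=n\mathbb E[Y;W\le a]$. By (24), $\mathbb E\Sigma-d_L/a\to\int y(\gamma(y)-1_{y\le1})\mu(dy)$. Hence $(T_L-d_L)/a$ converges to the compensated Poisson sum with log-Laplace transform
$$\int\Big(\frac1{1+\lambda y}-1+\lambda y\,1_{y\le1}\Big)\mu(dy).\tag{29}$$
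For $\nu>1$, (24) and (27) give $(n\mathbb EY-d_L)/a\to\int_1^\infty y\,\mu(dy)$, while $n\mathbb EY=L/V+O(Le^{-cr})$. Centring at $L/V$ thus removes the indicator from (29), and the third line of (11) follows.

For $\nu=1$, (29) equals $\lambda\log\lambda$. The difference between $d_L$ and the centring in (11) is
$$n\int\mathbb E\big[e^{U(I)}\big(1_{W\le a}-1_{U(I)\le h}\big)\big]dI+O(Le^{h/2-cr}),$$
where $I$ runs over the intervals contributing to $Y$. The error term comes from intervals longer than $r$, and uses $\psi(\frac12)<0$. If $U(I)>h$, the integrand is at most $a/R_I$. Otherwise it is at most $e^{U(I)}1_{W>a}$ in modulus. The four estimates used for (24) therefore apply. The difference, divided by $a$, tends to $\int\mathbb E(1_{e^uR\le1}-1_{u\le0})\,du=-\mathbb E\log R$, as stated in (11).

For $\nu>2$ we use instead the unreflected times $\theta_j=T_j-T_{j-1}$. Their thermal means $Y_j$ are the integrals of $e^{U(I)}$ over the intervals with right end in $[j-1,j]$. As $\psi(1)$ and $\psi(2)$ are negative, the maximum in (28) is at most $Ce^{-c(|I|+|I'|)}$ for all $I,I'$. Kac's formula then gives $\mathbb E\theta_1^2<\infty$. The increments of $U$ are mixing by (A). The ergodic theorem and Lindeberg's theorem show that, in almost every sample, $L^{-1/2}\sum_{j\le L}(\theta_j-Y_j)$ tends to a Gaussian with a deterministic positive variance.

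It is therefore enough to prove a central limit theorem for $\sum Y_j$. Replace $e^{U(I)}$ by $\min(e^{U(I)},M)1_{|I|\le M}$. The discarded part has the form $e^{U(I)}\Phi$, with $0\le\Phi\le1$ of sensitivity $I$. By (28) and dominated convergence, its variance per unit length tends to zero as $M\to\infty$, uniformly in $L$. The truncated variables are bounded and have bounded, local sensitivities, so their covariances are summable. Group them into blocks of $k$ terms, as in Newman's argument [10]. By (3), making the blocks independent changes the characteristic function of the normalized sum by $O((1+\eta(k))/k)$. Letting $L$, then $k$, then $M$ tend to infinity completes the proof of (11).

To pass to the position, apply the backtracking estimate with $L$ a large power of $t$. With probability tending to one, $X_t$ is within $b+r=O(\log^2t)$ of its running maximum. This maximum reaches a point $x$ exactly when $T_x\le t$. Since $a_L$ is regularly varying of index $1/\nu$, inverting (11) gives (13), as well as the Gaussian statement for $\nu>2$.

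Let us now see when the white noise scales survive. By (9), this is decided by $Z$. Suppose first that $\rho$ has a finite first moment. Then $\eta$ is bounded, and so is $\log Z$. By (14), $\log Z(\ell+\ell')-\log Z(\ell)-\log Z(\ell')$ is Cauchy as $\ell,\ell'\to\infty$; call its limit $-\kappa$. The relation $\log Z(2\ell)-\kappa=2(\log Z(\ell)-\kappa)+o(1)$ and boundedness force $Z(\ell)\to e^\kappa$. All the scales are then pure powers, as in the uncorrelated case.

For a Gaussian force, $\nu=2F_0/\sigma$, $m=F_0$, and
$$\log Z(\ell)=-\frac{\nu^2}2\int\min(|x|,\ell)\,G(dx).\tag{30}$$
Suppose that $G$ has a density equivalent to $G_\infty|x|^{-1-\omega}$ at infinity, and that $\nu<1$. Then (13) gives, in probability,
$$\log\frac{X_t}{t^\nu}\sim\frac{\nu^2G_\infty}{\omega(1-\omega)}\Big(\frac{\log t}{F_0}\Big)^{1-\omega}\quad(0<\omega<1),\qquad\log\frac{X_t}{t^\nu}\sim\nu^2G_\infty\log\log t\quad(\omega=1).\tag{31}$$

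For a moving average, let $Q$ be the generator of the chain. Let $\psi_0(q)$ and $v_q$ be the Perron eigenvalue and a smooth positive eigenvector of $Q-qF^0$. For a step function $w$, the Feynman–Kac formula writes $\mathbb Ee^{-\int wF^0}$ as a product of positive matrices. Since $v_q\le e^{C|q-q'|}v_{q'}$, its logarithm equals $\int\psi_0(w)$ up to a multiple of the total variation of $w$. The smoothed indicator $\tilde I$ has total variation at most $2|g|(\mathbb R)$, so by approximation
$$\Lambda(qI)=\int\psi_0\big(q\tilde I(x)\big)dx+O(1).\tag{32}$$
As $\|\tilde I-I\|_1=o(|I|)$, we get $\psi=\psi_0$. Thus $\nu$ does not depend on $g$, and (C) holds as soon as $F_0>0$ and $F^0$ takes a negative value. If $g\ge0$, then $-\psi(\nu\tilde I)$ lies between two positive multiples of $\tilde I(1-\tilde I)$, and
$$\int\tilde I(1-\tilde I)\,dx=\iint\min(|z-z'|,|I|)\,g(dz)\,g(dz').$$
Hence $Z\to0$ when $g$ has an infinite first moment. When this moment is finite, so is that of $\rho$.

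For a two-level chain, the correlation function $G$ is the convolution of a two-sided exponential with $g$ and its reflection. The same criterion therefore holds for Gaussian forces with $G\ge0$ and for two-level forces smoothed by $g\ge0$. *The quantity $t^\nu\mathbb P(\tau_\infty>t)$ has a positive limit, and for $\nu<1$ the ratio $X_t/t^\nu$ has a nondegenerate limit law, if and only if $\int|x|\,G(dx)<\infty$.* Otherwise the first tends to zero and the second tends to infinity in probability.

For the two-level Poisson force itself, all the constants can be computed. Let $F$ take the values $\phi_0$ and $-\phi_1$, left at rates $n_0$ and $n_1$. Put $\nu_i=n_i/\phi_i$ and $\tau_*=1/\phi_0+1/\phi_1$, so that $\nu=\nu_1-\nu_0$. Optional stopping of the martingale $v_\nu e^{\nu U}$ shows that a rising potential eventually gains a height $y$ with probability $e^{-\nu y}$. For a falling potential this probability is multiplied by $\nu_0/\nu_1$. A level $y>0$ is therefore reached with probability $n_0\phi_1\tau_*e^{-\nu y}/(n_0+n_1)$. It is then crossed upwards $\nu_1/\nu$ times on average, and each pair of crossings adds $\tau_*$ to the occupation density. Hence
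$$N(h)=\frac{n_0n_1}{n_0+n_1}\,\frac{\tau_*^2}{\nu^2}\,e^{-\nu h}.\tag{33}$$
The exact density of $\tau_\infty$, Eq. (21) of [5], has the tail
$$\mathbb P(\tau_\infty>t)\sim\frac{n_0n_1}{n_0+n_1}\,\frac{\tau_*^{1+\nu}\,\Gamma(\nu_1)}{\Gamma(\nu_0+1)\Gamma(\nu+1)}\,t^{-\nu}.$$
Comparison with (10) gives $c_+=\nu\tau_*^{\nu-1}\Gamma(\nu_1)/[\Gamma(\nu_0+1)\Gamma(\nu)]$. This equals $1$ at $\nu=1$, as (8) requires. The chain is reversible, so $-U(-x)$ has the law of $U(x)$ and $c_-=c_+$. We may thus take $a_L=(\mathcal KL)^{1/\nu}$ in (11), and for $\nu<1$ we obtain
$$\frac{X_t}{t^\nu}\to\frac{S_\nu^{-\nu}}{\mathcal K},\qquad\mathcal K=\frac{n_0n_1}{n_0+n_1}\left[\frac{\tau_*^{\nu}\,\Gamma(\nu_1)}{\Gamma(\nu_0+1)\,\Gamma(\nu)}\right]^2 .\tag{34}$$

Finally, for any force satisfying (A), (B) and (C), formula (10) determines the probability of a small stationary flux:
$$\mathbb P(J_\infty<J)\sim c_+N\big(\log(P_0/J)\big)\qquad(J\to0).\tag{35}$$
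The exponent $\nu$ of [5] persists, and the power $J^\nu$ is multiplied by the slowly varying factor given by (9).

To summarize, the stable laws of uncorrelated media extend to forces with summable correlations in the sense of (A), and need neither regeneration times nor a rate of decay. Their scales are fixed by the mean length $N(h)$ over which the potential exceeds a high level, and are pure powers only when $Z$ behaves as it does for short range correlations. Summability cannot simply be dropped: for a Gaussian force with $G\ge0$ and $\int G=\infty$, the function $\psi$ is infinite for $q>0$ and no exponent $\nu$ exists. At the borderline value $\nu=2$, formulas (9), (10) and (35) and the Poisson description of the traps hold, but we have not obtained the limit law of $T_L$. It is known there for Markov environments [6] and for spectrally negative Lévy potentials [4].

**References**

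[1] H. Kesten, M.V. Kozlov and F. Spitzer, *Compositio Math.* **30** (1975) 145.

[2] J.P. Bouchaud, A. Comtet, A. Georges and P. Le Doussal, *Ann. Phys.* **201** (1990) 285; K. Kawazu and H. Tanaka, *J. Math. Soc. Japan* **49** (1997) 189; Y. Hu, Z. Shi and M. Yor, *Trans. Amer. Math. Soc.* **351** (1999) 3915.

[3] N. Enriquez, C. Sabot and O. Zindy, arXiv:math/0703660; N. Enriquez, C. Sabot, L. Tournier and O. Zindy, arXiv:1004.1333 and arXiv:1012.1959; D. Dolgopyat and I. Goldsheid, *Commun. Math. Phys.* **315** (2012) 241; J. Peterson and G. Samorodnitsky, *Ann. Inst. H. Poincaré Probab. Stat.* **49** (2013) 722.

[4] A. Singh, *Ann. Probab.* **36** (2008) 279, arXiv:math/0606411.

[5] C. Monthus, "Diffusive transport in a one dimensional disordered potential involving correlations", arXiv:cond-mat/9506023.

[6] E. Mayer-Wolf, A. Roitershtein and O. Zeitouni, *Ann. Inst. H. Poincaré Probab. Stat.* **40** (2004) 635.

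[7] A.P. Ghosh, D. Hay, V. Hirpara, R. Rastegar, A. Roitershtein, A. Schulteis and J. Suh, arXiv:1006.2690.

[8] P. Le Doussal and V.M. Vinokur, arXiv:cond-mat/9501131; S. Scheidl, arXiv:cond-mat/9501121.

[9] K. Dębicki, *Stoch. Proc. Appl.* **98** (2002) 151; A.B. Dieker, *Stoch. Proc. Appl.* **115** (2005) 207.

[10] C.M. Newman, *Commun. Math. Phys.* **74** (1980) 119; A. Bulinski and A. Shashkin, "Limit theorems for associated random fields and related systems", World Scientific (2007).

[11] R.R. Bahadur and R. Ranga Rao, *Ann. Math. Statist.* **31** (1960) 1015; L. Breiman, "Probability", Addison-Wesley (1968), Chapter 10.

[12] D. Siegmund and B. Yakir, *Bernoulli* **6** (2000) 191; A.B. Dieker and B. Yakir, *Bernoulli* **20** (2014) 1600.

[13] P.J. Fitzsimmons and J. Pitman, *Stoch. Proc. Appl.* **79** (1999) 117.

[14] N.H. Bingham, C.M. Goldie and J.L. Teugels, "Regular variation", Cambridge University Press (1987), Theorem 1.5.6.
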